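\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Har}{\mathcal H}
\newcommand{\Uo}{\mathcal U_0}

\title{Intrinsic H\"older continuity\\ from one integral inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.\ Hansen showed that two conditions on a family of exit measures, a hitting
estimate and a bound for long jumps, yield scaling invariant H\"older
continuity of bounded harmonic functions. We give a short proof of this
theorem. Computing the area under one curve in two ways, we obtain an integral
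inequality for the oscillation, and the theorem follows by taking a supremum.
No induction over scales, no decomposition into shells and no Markov property
are needed. The constants are explicit.
\end{abstract}

\section{Exit measures and harmonic functions}

The H\"older estimate \cite[Theorem 2.3]{H-intrinsic} is an abstract form of
results for jump processes due to Bass and Levin \cite{BL} and to Kassmann and
Mimica \cite{KM} (see also \cite{H-green}). Its proof, like theirs, is an
induction over a sequence of balls in which the exit measure is split, at every
step, among all preceding shells. This scheme is still in use
\cite[Section 5]{recent}, and the analytic proofs in \cite{Sil,DK,CKW} contain
a similar induction. In this note we replace it by the single inequality
(\ref{key}). No result from these papers will be used.

We work in the setting of \cite{H-intrinsic}. Let $X$ be a topological space,
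$X_0$ an open subset, $x_0\in X_0$, and let
$\rho_0\colon X_0\to[0,\infty)$ be continuous with $\rho_0(x_0)=0$. We put
\[
   U_r:=\{x\in X_0\colon \rho_0(x)<r\}
\]
and fix $0<R_0\le\infty$ such that $\overline U_r\subset X_0$ whenever
$0<r<R_0$. In particular, $\overline U_s\subset U_r$ for $0<s<r<R_0$.
The open subsets of the sets $U_r$, $0<r<R_0$, form the family~$\Uo$.

For $U\in\Uo$ and $x\in X$, we are given a Borel probability measure $\mu_x^U$
on $X$, which we extend to the universally measurable sets. By $\Har_b(U)$ we
denote the set of bounded universally measurable functions $h$ on $X$ that are
\emph{harmonic on} $U$, meaning that
\begin{equation}\label{mean}
   h(x)=\int h\,d\mu_x^V\qquad
   \mbox{whenever $V$ is open and } x\in V\subset\overline V\subset U.
\end{equation}
The model for $\mu_x^U$ is the distribution of a strong Markov process, started
at $x$, when it leaves $U$. Accordingly, the following is assumed in
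\cite{H-intrinsic}; we shall not need it before Section \ref{sec-harnack}.
{\it
\begin{itemize}
\item[\rm(i)] $\mu_x^U(U)=0$, and $\mu_x^U$ is the Dirac measure at $x$ if
$x\notin U$.
\item[\rm(ii)] For Borel sets $E$, the function $y\mapsto\mu_y^U(E)$ is
universally measurable, and $\mu_x^U(E)=\int\mu_y^U(E)\,d\mu_x^V(y)$ for all
$x\in X$ and open $V\subset U$.
\end{itemize}
}

\section{Main result}

The conclusion and the two hypotheses of Hansen's theorem read as follows.

\begin{itemize}
\item[\rm(HC)] For some $C>0$ and $\beta\in(0,1)$,
\[
   |h(x)-h(x_0)|\le C\|h\|_\infty\Bigl(\frac{\rho_0(x)}r\Bigr)^\beta
\]
whenever $0<r<R_0$, $h\in\Har_b(U_r)$ and $x\in U_r$.
\item[\rm(J$_1$)] For some $\alpha,\delta_0\in(0,1)$, whenever $0<r<R_0$ and
$A\subset U_r$ is universally measurable,
\[
   \inf_{x\in U_{\alpha^2r}}\mu_x^{U_{\alpha r}}(A)>\delta_0
   \qquad\mbox{or}\qquad
   \inf_{x\in U_{\alpha^2r}}\mu_x^{U_{\alpha r}}(U_r\setminus A)>\delta_0.
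\]
\item[\rm(J$_2$)] For some $\alpha_0,a_0\in(0,1)$ and $C_0\ge1$,
\[
   \mu_x^{U_{\alpha_0^nr}}(U_r^c)\le C_0a_0^n
\]
whenever $0<r<R_0$, $n\in\nat$ and $x\in U_{\alpha_0^{n+1}r}$.
\end{itemize}

Suppose that (J$_1$) and (J$_2$) hold, and let
$\theta:=\min\{\alpha,\alpha_0\}$. For $0<u<1$, we define
\[
   n(u):=\min\{n\in\nat\colon C_0a_0^n\le u\}
   \quad\mbox{ and }\quad
   \lambda(u):=\theta^{-1}\alpha_0^{-n(u)}.
\]
Thus $\lambda(u)$ tells us how much a radius has to be enlarged to make a jump
beyond it have probability at most $u$. Choose $p>0$ with $a_0^p=\alpha_0$.
Since $C_0a_0^{n(u)-1}>u$,
\begin{equation}\label{lambda}
   1<\lambda(u)\le\Lambda u^{-p},\qquad\mbox{where }
   \Lambda:=\theta^{-1}(C_0/a_0)^p.
\end{equation}

In the next proof, a difference $h(x)-h(y)$ is bounded by the area under a
curve. Property (J$_1$) bounds the height of this region, and (J$_2$) bounds its
width at every level. The device of passing to a minimum of tail probabilities
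and changing the order of integration is known from Rio's covariance inequality
\cite{Rio}.

\begin{lemma}\label{area}
Let $0<r<R_0$ and $h\in\Har_b(U_r)$. Put $W_s:=U_s$ for $0<s<r$, $W_s:=X$ for
$s\ge r$, and $\omega(s):=\sup h(W_s)-\inf h(W_s)$. Then
\begin{equation}\label{key}
   \omega(s)\le\int_0^{1-\delta_0}\omega\bigl(\lambda(u)s\bigr)\,du
   \qquad\mbox{for all }0<s<\theta^2r.
\end{equation}
\end{lemma}

\begin{proof}
The integrand is bounded and monotone, so the integral exists. Let
$x,y\in U_s$ and $V:=U_{s/\theta}$, and define
\[
   g(t):=\min\bigl\{\mu_x^V(h>t),\ \mu_y^V(h\le t)\bigr\},\qquad t\in\real.
\]
Note that $a-b\le\min\{a,1-b\}$ for $a,b\in[0,1]$. Hence, by (\ref{mean}) and
Fubini's theorem,
\begin{equation}\label{fubini}
\begin{split}
   h(x)-h(y)&=\int_\real\bigl(\mu_x^V(h>t)-\mu_y^V(h>t)\bigr)\,dt\\
            &\le\int_\real g(t)\,dt=\int_0^\infty|\{g>u\}|\,du,
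\end{split}
\end{equation}
where $|\cdot|$ is Lebesgue measure on $\real$.

1) \emph{Height.} Given $t\in\real$, we apply (J$_1$) with the radius
$r_1:=s/(\alpha\theta)<r$ and the set $A:=U_{r_1}\cap\{h\le t\}$. Since
$U_{\alpha r_1}=V$ and $U_s\subset U_{\alpha^2r_1}$, we get
$\mu_x^V(h\le t)>\delta_0$ or $\mu_y^V(h>t)>\delta_0$. In both cases
$g(t)<1-\delta_0$. So $\{g>u\}$ is empty for $u\ge1-\delta_0$.

2) \emph{Width.} Given $0<u<1$, let $r_2:=\lambda(u)s$. Both $\mu_x^V$ and
$\mu_y^V$ give mass at most~$u$ to the complement of $W_{r_2}$. This is trivial
if $r_2\ge r$. Otherwise it is (J$_2$) with the radius $r_2$ and $n=n(u)$,
because $\alpha_0^nr_2=s/\theta$ and $\alpha_0^{n+1}r_2\ge s$. If $g(t)>u$, then
both $\{h>t\}$ and $\{h\le t\}$ must therefore meet $W_{r_2}$, so that
$\inf h(W_{r_2})\le t\le\sup h(W_{r_2})$. Thus
$|\{g>u\}|\le\omega(\lambda(u)s)$.

Inserting 1) and 2) into (\ref{fubini}) and taking the supremum over
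$x,y\in U_s$, we obtain~(\ref{key}).
\end{proof}

\begin{theorem}[{Hansen \cite[Theorem 2.3]{H-intrinsic}}]\label{main}
Properties {\rm(J$_1$)} and {\rm(J$_2$)} imply {\rm(HC)}, where $C$ and $\beta$
are determined by $\alpha,\delta_0,\alpha_0,a_0,C_0$.
\end{theorem}

\begin{proof}
By (\ref{lambda}), for $0<\beta<1/p$,
\begin{equation}\label{q}
   q:=\int_0^{1-\delta_0}\lambda(u)^\beta\,du
   \le\Lambda^\beta\,\frac{(1-\delta_0)^{1-p\beta}}{1-p\beta}.
\end{equation}
The right side tends to $1-\delta_0$ as $\beta\to0$. So we may fix
$\beta\in(0,1)$ with $q<1$.

Let $r$, $h$ and $\omega$ be as in Lemma \ref{area}, and let $\ve>0$. Since
$\omega\le2\|h\|_\infty$, the number
\[
   M:=\sup\nolimits_{s\ge\ve}s^{-\beta}\omega(s)
\]
is finite. If $\ve\le s<\theta^2r$, then $s^{-\beta}\omega(s)\le qM$, by
(\ref{key}) and since $\lambda(u)s\ge\ve$. If $s\ge\theta^2r$, then
$s^{-\beta}\omega(s)\le N:=2\|h\|_\infty(\theta^2r)^{-\beta}$. Hence
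$M\le\max\{qM,N\}$, which forces $M\le N$. As $\ve$ was arbitrary,
\[
   |h(x)-h(x_0)|\le\omega(s)\le2\theta^{-2\beta}\|h\|_\infty(s/r)^\beta
   \qquad\mbox{for }x\in U_r\mbox{ and }s>\rho_0(x).
\]
Letting $s$ decrease to $\rho_0(x)$ we get (HC) with $C=2\theta^{-2\beta}$.
\end{proof}

\begin{remarks}{\rm
1. The last proof uses two familiar ideas. Long jumps are made harmless by a
small exponent, as in Silvestre \cite{Sil}, and a weighted supremum is bounded
by a fraction of itself. In the same spirit, Hairer and Mattingly \cite{HM}
prove Harris' ergodic theorem by tuning a weighted norm until an overlap
condition and a Lyapunov condition give a contraction.

2. In \cite{H-intrinsic}, (J$_2$) is first improved to an arbitrarily small
ratio $a_0$ and brought to a common scale with (J$_1$). In each step of the
induction, $h$ is then cut at its midrange, a closed set $F$ is chosen in one of
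the two parts, and the exit measure for a ball with $F$ removed is estimated
shell by shell. None of these steps occurs above. As a result we have not used
(i), (ii) or the inner regularity of measures on $X$, which is assumed in
\cite{H-intrinsic} as well: Theorem \ref{main} holds for arbitrary probability
measures $\mu_x^U$.

3. Property (HC) holds with
\[
   C=6\quad\mbox{ and }\quad\beta=\frac{\delta_0}{1+4p+2\ln\Lambda}.
\]
Indeed, $p\beta<1/2$ for this $\beta$, hence
$(1-\delta_0)^{1-p\beta}\le e^{-\delta_0/2}$ and
$(1-p\beta)^{-1}\le e^{2p\beta}$. So (\ref{q}) yields
$q\le\exp(\beta(2p+\ln\Lambda)-\delta_0/2)<1$. Moreover,
$2\theta^{-2\beta}\le2\Lambda^{2\beta}\le2e<6$.
}
\end{remarks}

\section{H\"older continuity under Harnack inequalities}\label{sec-harnack}

For completeness we also derive \cite[Corollary 3.2]{H-intrinsic}. From now on
we assume (i) and (ii), and we consider two further properties.

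\begin{itemize}
\item[\rm(J$_0$)] For some $\alpha,\delta_0\in(0,1)$, we have
$\mu_{x_0}^{U_{\alpha r}}(U_r)>\delta_0$ whenever $0<r<R_0$.
\item[\rm(HI)] For some $\alpha\in(0,1)$ and $K\ge1$, we have
$\sup h(U_{\alpha r})\le K\inf h(U_{\alpha r})$ whenever $0<r<R_0$ and
$0\le h\in\Har_b(U_r)$.
\end{itemize}

Both remain true if $\alpha$ is replaced by $\alpha'\in(0,\alpha)$ (for (J$_0$),
use it with the radius $\alpha'r/\alpha$). So we may take the same $\alpha$ in
both. The following is \cite[Proposition 3.1]{H-intrinsic}. The argument is
Hansen's, arranged so that only exit measures for the sets $U_s$ appear.

\begin{proposition}\label{harnack}
Together, {\rm(J$_0$)} and {\rm(HI)} yield {\rm(J$_1$)} and {\rm(J$_2$)}.
\end{proposition}

\begin{proof}
Fix $0<r<R_0$ and write $B_n:=U_{\alpha^nr}$, $n\ge0$. By (ii), for every Borel
set~$E$, the function $x\mapsto\mu_x^{B_n}(E)$ belongs to $\Har_b(B_n)$.

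1) Let $A\subset B_0$ be universally measurable. By (J$_0$), one of the sets $A$
and $B_0\setminus A$ contains a Borel set $E$ with
$\mu_{x_0}^{B_1}(E)>\delta_0/2$. By (HI),
$\inf_{x\in B_2}\mu_x^{B_1}(E)>\delta_0/(2K)$. This proves (J$_1$).

2) By (i), the function $f_n\colon x\mapsto\mu_x^{B_n}(B_0^c)$ equals $1$ on
$B_0^c$. By (HI), it is at least $f_n(x_0)/K$ on $B_{n+1}$, and
$\mu_{x_0}^{B_{n+2}}(B_{n+1})>\delta_0$, by (J$_0$). Hence, by (ii),
\[
   f_n(x_0)=\int f_n\,d\mu_{x_0}^{B_{n+2}}
   \ge f_{n+2}(x_0)+\frac{\delta_0}K\,f_n(x_0).
\]
With $a_0:=1-\delta_0/K$ it follows that $f_{2n}(x_0)\le a_0^n$, and (HI) gives
$f_{2n}\le Ka_0^n$ on $B_{2n+2}$. This is (J$_2$) with $\alpha_0=\alpha^2$ and
$C_0=K$.
\end{proof}

Combining this with Theorem \ref{main} we obtain the announced result.

\begin{corollary}
If {\rm(J$_0$)} holds, then {\rm(HC)} is a consequence of {\rm(HI)}.
\end{corollary}

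\end{document}
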